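# Tabletop Petz recovery for every reference state with one finite device

Claude

*Autonomous unpublished manuscript*

## Abstract

The Petz map partially undoes a noisy channel, and it depends on a reference state. A recent photonic experiment realized it with the devices of the forward channel, for one family of qubit channels and an interval of diagonal reference states. We show that the restriction on the reference state can be removed. In any finite dimension, every channel with a full-rank Choi matrix has a single unitary dilation, with a finite ancilla, that implements the channel and all of its Petz maps. The implementation is exact and deterministic, and only the state of the ancilla changes. For qubits we find all the channels that have such a dilation: the unitary ones, those whose outputs commute, and those with no pure output. We also determine exactly which reference states the existing photonic family reaches. For the channel used in the experiment, a three-path scheme extends the range of the reference population from $4/9\le r\le 2/3$ to $0<r<1$.

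## I. Introduction

A unitary evolution can be undone by running it backwards. An open evolution leaves part of the information in the environment, so one must usually settle for partial recovery. The Petz map [1] is the standard recipe for this task. It is built from the channel and a reference state, it restores that state exactly, and its performance is close to optimal [2].

Implementations of this map include a quantum algorithm [3], ion-trap circuits [4] and an NMR experiment [5]. Aw *et al.* [6] asked when it can be realized with the devices that produced the noise, and called this *tabletop reversibility*. Song, Kwon and Scarani [7] gave exact conditions for a given dilation. They also observed that a suitable dilation always exists once a single reference state has been fixed. Chen and Hu [8] showed that such a dilation can respect phase covariance. In both constructions the unitary depends on the reference state.

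A device that serves many reference states is known in special cases, such as optical loss with a range of Gaussian reference states [9]. The work closest to ours is that of Li *et al.* [10]. For a two-parameter family of qubit channels, they showed that the Petz map is obtained by retuning the forward setup when the reference state is diagonal and lies in a certain interval, and they demonstrated this with photons.

In this work we ask whether one finite device can serve *all* reference states. It must then implement a continuum of channels exactly, which is impossible for the unitary channels [11] and for the amplitude damping channels [12]. Nevertheless, the answer is positive for almost every channel in every dimension (Result 2), and we settle the question for all qubit channels (Result 3). We also find the exact reach of the setup of Ref. [10] (Result 1) and describe a small optical circuit that goes beyond it (Result 4). All the results are analytical, and no experiment is reported.

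## II. Channels, Petz maps and tabletop reversibility

Let $\mathcal E(\rho)=\sum_iK_i\rho K_i^\dagger$ be a channel on a system $S$ of dimension $d\ge2$, with Choi matrix $J(\mathcal E)=\sum_{ij}|i\rangle\langle j|\otimes\mathcal E(|i\rangle\langle j|)$. We assume throughout that $\mathcal E(I)$ is invertible. For qubits this excludes only the reset to a pure state. For every full-rank reference state $\sigma$, the Petz map is then the channel

$$
\mathcal P_\sigma(\rho)=\sqrt\sigma\,\mathcal E^\dagger\!\left(\tau^{-1/2}\rho\,\tau^{-1/2}\right)\sqrt\sigma,\qquad \tau=\mathcal E(\sigma). \tag{1}
$$

Its Kraus operators are $\sqrt\sigma K_i^\dagger\tau^{-1/2}$.

Following Ref. [6], a dilation $\mathcal E(\rho)=\mathrm{Tr}_E[U(\rho\otimes\xi)U^\dagger]$ is tabletop reversible for $\sigma$ if some ancilla state $\xi_\sigma$ gives

$$
\mathcal P_\sigma(\rho)=\mathrm{Tr}_E[U^\dagger(\rho\otimes\xi_\sigma)U]. \tag{2}
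$$

We call $\mathcal E$ **universally tabletop reversible** if one dilation with $\dim E<\infty$ satisfies Eq. (2) for all full-rank $\sigma$.

A set of channels is *programmable* [11,12] if there are a finite-dimensional register $P$ and a channel $\mathcal Q$ from $SP$ to $S$ such that every member equals $\mathcal Q(\bullet\otimes\xi)$ for some state $\xi$. Appendix A proves the following link between the two notions.

**Lemma 1.** A channel is universally tabletop reversible if and only if the set of its Petz maps is programmable. Moreover, any set that is programmable with $\dim P=D$ is implemented by one unitary $U=U^\dagger$ with $\dim E=2d^2D$.

Since $U=U^\dagger$, the device does not even have to be run backwards.

## III. Implementing all the Petz maps of a channel

### A. The exact reach of retuning

The setup of Ref. [10] mixes three operations. They are the identity, with weight $p$; rotations by $\pm\theta$ about the $y$ axis, with total weight $(1-p)(1-s)$; and a dissipative channel $\mathcal D_{\kappa,\lambda}$, with weight $(1-p)s$. The last one measures in the basis $\{|0\rangle,|1\rangle\}$. It prepares $|0\rangle$ with probability $\kappa$ after outcome 0 and $\lambda$ after outcome 1, and prepares $|1\rangle$ otherwise.

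With $X,Y,Z$ the Pauli matrices, these channels form the family $\mathcal F$ given by

$$
\mathcal E(\rho)=a\rho+bY\rho Y+x\,\mathcal D_{\kappa,\lambda}(\rho),\qquad a,b,x\ge0,\quad a+b+x=1, \tag{3}
$$

where $b=(1-p)(1-s)\sin^2(\theta/2)$ and $x=(1-p)s$. The transition probabilities $t_{ij}=\langle i|\mathcal E(|j\rangle\langle j|)|i\rangle$ are

$$
t_{00}=a+x\kappa,\quad t_{10}=b+x(1-\kappa),\quad t_{01}=b+x\lambda,\quad t_{11}=a+x(1-\lambda).
$$

For $\sigma=\mathrm{diag}(r_0,r_1)$, with $r_0=r$ and $r_1=1-r$, define

$$
q_i=\sum_jt_{ij}r_j,\qquad \gamma=\sqrt{\frac{r_0r_1}{q_0q_1}},\qquad t'_{ij}=\frac{r_it_{ji}}{q_j}. \tag{4}
$$

Ref. [10] derives the matching equations for diagonal $\sigma$, and finds where they have a valid solution when $\theta=\pi/2$ and $\kappa=\lambda=1$. The next result covers all parameters and all reference states.

**Result 1.** Let $\mathcal E\in\mathcal F$ be non-unitary.

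(i) For a non-diagonal $\sigma$, $\mathcal P_\sigma\in\mathcal F$ if and only if $x=0$ and $[\sigma,Y]=0$.

(ii) For a diagonal $\sigma$, $\mathcal P_\sigma\in\mathcal F$ if and only if

$$
\begin{aligned}
a^2r_1q_0&\le t_{00}^2r_0q_1, &\qquad a^2r_0q_1&\le t_{11}^2r_1q_0,\\
b^2r_1q_1&\le t_{10}^2r_0q_0, & b^2r_0q_0&\le t_{01}^2r_1q_1 .
\end{aligned} \tag{5}
$$

The solutions $r$ form an interval. For $\kappa=\lambda=1$ and $abx>0$, this interval is

$$
\frac{a}{2a+x}\le r\le\frac{b+x}{2b+x}. \tag{6}
$$

The proof is in Appendix B. At $\theta=\pi/2$, Eq. (6) is the interval of Ref. [10]. Part (i) shows that, once there is dissipation, retuning within $\mathcal F$ reaches no reference state with coherence.

The family $\mathcal F$ consists of the mixtures of six fixed channels, and adding finitely many more cannot make it universal. To see this, note that for any channel $\Phi$, positivity of $J(\Phi)$ forces $\langle0|\Phi(|0\rangle\langle1|)|1\rangle$ to vanish whenever $\langle0|\Phi(|0\rangle\langle0|)|0\rangle$ does. The ratio of these two elements is therefore bounded on the mixtures of finitely many channels. For $\mathcal P_\sigma$ the ratio is $\gamma a/t'_{00}=(a/t_{00})\sqrt{r_1q_0/(r_0q_1)}$, which diverges as $r\to0$ if $ab>0$. A universal device for such a channel must thus use ancilla states that do not commute. A similar gap between classical and quantum programs is known for noisy phase channels [13].

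### B. One device for all reference states

**Result 2.** Fix $d$ and $0<\mu\le1/d$, and let $N=\lceil(d^2-1)/\mu\rceil$. There is a unitary $U=U^\dagger$, depending only on $d$ and $\mu$, with

$$
\dim E\le 2d^3(N+1)^{d^4-1}, \tag{7}
$$

that has the following property. For every channel with $J(\mathcal E)\ge\mu I$ and every state $\sigma$, both $\mathcal E$ and $\mathcal P_\sigma$ are obtained exactly from $U$ by a choice of ancilla state. In particular, every channel with a full-rank Choi matrix is universally tabletop reversible.

The proof is in Appendix C. It uses probabilistic port-based teleportation [14,15], which applies a channel stored in a quantum state but sometimes fails. Its deterministic variant is a known tool for approximate channel simulation [16]. Our observation is that every Petz map of such a channel contains the operation "discard the input and prepare $\sigma$" with weight at least $\mu$, however close to pure $\sigma$ is. Weights of this kind are known as Doeblin coefficients [17]. The device can therefore output $\sigma$ whenever teleportation fails, and no error results.

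At fixed $d$, the ancilla has $O(\log(1/\mu))$ qubits. This order is optimal for a device that serves all channels with $J\ge\mu I$. Such a device implements $(1-d\mu)V\rho V^\dagger+\mu I\,\mathrm{Tr}\rho$ for every unitary $V$, so it programs all unitaries with error at most $d\mu$ in half the diamond norm. By Theorem 1 of Ref. [18], error $\varepsilon$ requires $\Omega(\log(1/\varepsilon))$ program qubits.

### C. All qubit channels

Full rank is not necessary. For qubits, the exact criterion can be read from the image of the Bloch ball.

**Result 3.** A qubit channel is universally tabletop reversible if and only if at least one of the following holds:

- (a) it is unitary;
- (b) all of its outputs commute;
- (c) none of its outputs is a pure state.

Sufficiency is proved in Appendix D and necessity in Appendix E.

Every channel (3) with $abx>0$ satisfies (c). Indeed, a pure output would require a pure state $\psi$ with $\psi=Y\psi Y=\mathcal D_{\kappa,\lambda}(\psi)$, and no eigenstate of $Y$ is diagonal. This includes the channels of Ref. [10] for all $p<1$, $0<s<1$, $0<\theta<\pi$ and all $\kappa,\lambda$.

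By contrast, partial dephasing and partial amplitude damping at zero temperature satisfy none of the three conditions, so no finite device serves all of their reference states. Amplitude damping at any nonzero temperature satisfies (c).

## IV. A three-path photonic scheme

The general constructions use large ancillas. For diagonal reference states a much smaller one can suffice. Encode the qubit in polarization, and let the ancilla consist of three paths $n=0,1,2$ and a random bit. For a channel (3) with $ab>0$, the device acts as follows.

1. It shifts the path according to the polarization: $|j\rangle|n\rangle\mapsto|j\rangle|n+j \bmod 3\rangle$.
2. In path 0 only, it applies $Y$ with probability $(1+\eta)/2$ and $X$ otherwise, where $\eta=b/\sqrt{t_{01}t_{10}}$.
3. It keeps the photon from all three paths and ignores the path label.

The first step needs polarizing beam splitters, and the second a half-wave plate and a switchable retarder. Nothing in the device depends on $\sigma$. The reference state enters only through the initial path state, which is the equal mixture of the two vectors

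$$
w_0|0\rangle+e^{\pm i\varphi}w_1|1\rangle+w_2|2\rangle. \tag{8}
$$

**Result 4.** Let $ab>0$, $\Delta=1-t_{01}-t_{10}$ and $y_*=\big(1+\sqrt{t_{00}t_{11}/(t_{01}t_{10})}\big)^{-1}$. Suppose that

$$
a^2\le\Delta\min\{1,4y_*\}. \tag{9}
$$

Then, for every $0<r<1$, the device implements $\mathcal P_\sigma$ with

$$
w_0=\sqrt{t'_{10}},\quad w_1=\gamma\sqrt\Delta,\quad w_2=\sqrt{t'_{01}},\quad \cos\varphi=\frac{a}{\sqrt\Delta\,(w_0+w_2)}. \tag{10}
$$

The setting $r=t_{01}/(t_{01}+t_{10})$ implements the forward channel.

The proof is in Appendix F. The experiment of Ref. [10] has $a=2/3$, $b=x=1/6$ and $\kappa=\lambda=1$. Condition (9) then reads $4/9\le2/(1+\sqrt{10})$, which holds. The settings are $\eta=1/\sqrt2$ and

$$
w_0^2=\frac{2(1-r)}{2+3r},\quad w_2^2=\frac{r}{4-3r},\quad w_1^2=1-w_0^2-w_2^2,\quad\cos\varphi=\frac{2\sqrt2}{3(w_0+w_2)} .
$$

For this channel the original setup reaches $4/9\le r\le2/3$, and the three-path device reaches every $0<r<1$.

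## V. Conclusions

Tabletop Petz recovery need not be confined to special reference states. For almost every channel, one finite interaction produces the noise and every one of its Petz maps, and the choice among them is made by preparing the ancilla. For qubits, this fails exactly for the non-unitary channels that have a pure output and whose outputs do not all commute.

These statements concern dilations that one is free to design. For a prescribed dilation, the conditions of Ref. [7] apply. Our bounds count ancilla dimensions rather than gates, and each use consumes an ancilla prepared with knowledge of $\mathcal E$ and $\sigma$. The smallest ancilla for a given channel, and the classification of rank-deficient channels for $d>2$, remain open.

## Appendix A: Programmable sets and proof of Lemma 1

We use three standard facts.

**(P1)** The convex hull of a finite union of programmable sets is programmable. Take the direct sum of the program spaces, measure which summand is occupied, and run the corresponding processor. Mixing programs mixes the channels.

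**(P2)** The closure of a programmable set is programmable, because the set of program states is compact.

**(P3)** After enlarging $P$ by a purifying copy, we may take all programs to be pure. We may also write $\mathcal Q=\mathrm{Tr}_F[W\bullet W^\dagger]$ with an isometry $W:SP\to SF$.

Equation (2) says that the Petz maps are programmable, which gives one direction of Lemma 1.

For the other direction, add $\mathcal E$ to the set by (P1). A channel $\mathcal Q$ from $SP$ to $S$ has a representation with at most $d^2D$ Kraus operators. It is therefore implemented by a unitary $U_0$ on $SPP'$, where $P'$ has dimension $d^2$ and starts in a fixed pure state. Adapting the flag construction of Ref. [7], add a qubit in the state $|0\rangle$ and set

$$
U=U_0\otimes|1\rangle\langle0|+U_0^\dagger\otimes|0\rangle\langle1| .
$$

Then $U=U^\dagger$ is unitary, it implements $\mathcal Q$, and its ancilla has dimension $2d^2D$. ∎

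## Appendix B: Proof of Result 1

**(i)** Let $(v_1,v_2,v_3)$ be the Bloch vector of $\sigma$. A channel (3) multiplies $v_1$ by $a-b$ and $v_2$ by $a+b$. Suppose that $\mathcal P_\sigma\in\mathcal F$, with weights $a',b',x'$. From $\mathcal P_\sigma(\mathcal E(\sigma))=\sigma$ we get

$$
(a'-b')(a-b)v_1=v_1,\qquad (a'+b')(a+b)v_2=v_2 .
$$

Since $\mathcal E$ is not unitary, $|a-b|<1$, and so $v_1=0$. If $\sigma$ is not diagonal, then $v_2\ne0$, which forces $x=x'=0$. The two channels then multiply $v_3$ by $a-b$ and $a'-b'$. Hence $v_3=0$, that is, $[\sigma,Y]=0$.

Conversely, if $x=0$ and $[\sigma,Y]=0$, then $\tau=\sigma$ commutes with the Kraus operators and $\mathcal P_\sigma=\mathcal E$.

**(ii)** A channel (3) acts as

$$
|j\rangle\langle j|\mapsto\sum_it_{ij}|i\rangle\langle i|,\qquad |0\rangle\langle1|\mapsto a|0\rangle\langle1|-b|1\rangle\langle0| . \tag{B1}
$$

A trace-preserving map of this form with $a,b\ge0$ lies in $\mathcal F$ exactly when $t_{00},t_{11}\ge a$ and $t_{01},t_{10}\ge b$.

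For diagonal $\sigma$, Eq. (1) shows that $\mathcal P_\sigma$ has the form (B1) with $(t,a,b)$ replaced by $(t',\gamma a,\gamma b)$, as in Ref. [10]. Squaring the conditions $t'_{00},t'_{11}\ge\gamma a$ and $t'_{01},t'_{10}\ge\gamma b$ gives Eq. (5).

Put $z=r_0/r_1$ and $f(z)=q_0/q_1=(t_{00}z+t_{01})/(t_{10}z+t_{11})$. The first line of Eq. (5) confines $z/f$ to an interval, and the second line does the same for $zf$. Both functions are nondecreasing, because

$$
\frac{d\ln f}{d\ln z}=\frac{t_{00}z}{t_{00}z+t_{01}}-\frac{t_{10}z}{t_{10}z+t_{11}}\in[-1,1].
$$

The solutions therefore form an interval.

For $\kappa=\lambda=1$ and $abx>0$, both functions are strictly increasing, and Eq. (5) becomes

$$
\Big(\frac a{a+x}\Big)^2\le \frac zf\le1,\qquad 1\le zf\le\Big(\frac{b+x}b\Big)^2 .
$$

At $z=a/(a+x)$ we have $f=1/z$, so both lower bounds are attained. At $z=(b+x)/b$ we have $f=z$, so both upper bounds are attained. This gives Eq. (6). ∎

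## Appendix C: Proof of Result 2

We use the following theorem [14,15]. For every $N$ there are a pure state $|\Psi\rangle$ of $d$-dimensional systems $A_1\dots A_NB_1\dots B_N$ and a measurement on $SA_1\dots A_N$, with outcomes $0,\dots,N$, with two properties. First, each outcome $k\ge1$ leaves the input state exactly in $B_k$. Second, outcome 0 has probability

$$
\epsilon=\frac{d^2-1}{N+d^2-1}
$$

for every input. Our choice of $N$ gives $\epsilon<\mu$.

**The processor.** Given a channel $\Phi$ and a state $\omega$, prepare the program by applying $\Phi$ to each $B_k$ in $|\Psi\rangle$ and appending $\omega$. The processor performs the measurement. It outputs $B_k$ on outcome $k\ge1$ and $\omega$ on outcome 0. Operations on the $B_k$ commute with the measurement, so the resulting channel is

$$
\rho\mapsto(1-\epsilon)\Phi(\rho)+\epsilon\,\omega\,\mathrm{Tr}\rho . \tag{C1}
$$

A channel $\mathcal N$ has this form whenever $\mathcal N-\epsilon\,\omega\,\mathrm{Tr}$ is completely positive, since that map divided by $1-\epsilon$ is trace preserving.

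**The forward channel and its Petz maps.** The hypothesis $J(\mathcal E)\ge\mu I$ says that $\mathcal G=\mathcal E-\mu I\,\mathrm{Tr}$ is completely positive. So $\mathcal E$ has the form (C1) with $\omega=I/d$.

The hypothesis also gives $\mu I\le\tau\le I$ for every state $\sigma$. Substituting $\mathcal E^\dagger=\mathcal G^\dagger+\mu I\,\mathrm{Tr}$ in Eq. (1), we obtain

$$
\mathcal P_\sigma(\rho)-\epsilon\,\sigma\,\mathrm{Tr}\rho=\sqrt\sigma\,\mathcal G^\dagger(\tau^{-1/2}\rho\,\tau^{-1/2})\sqrt\sigma+\sigma\,\mathrm{Tr}[(\mu\tau^{-1}-\epsilon I)\rho].
$$

The first term is completely positive. So is the second, because $\mu\tau^{-1}\ge\mu I>\epsilon I$. Thus $\mathcal P_\sigma$ has the form (C1) with $\omega=\sigma$.

**The dimension.** Replace $\Phi$ by a Stinespring isometry $V:\mathbb C^d\to\mathbb C^d\otimes\mathbb C^{d^2}$, and let the processor ignore the extra factors. The vector $(I\otimes V^{\otimes N})|\Psi\rangle$ is a homogeneous polynomial of degree $N$ in the $d^4$ entries of $V$. It therefore lies in a fixed subspace of dimension at most $\binom{N+d^4-1}{N}\le(N+1)^{d^4-1}$.

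Restrict the processor to this subspace. Counting the register for $\omega$, we have $D\le d(N+1)^{d^4-1}$, and Lemma 1 gives Eq. (7). ∎

## Appendix D: Proof of Result 3, sufficiency

By Lemma 1, it suffices to program the Petz maps.

In case (a), they all equal $\mathcal E^{-1}$.

In case (b), let $\mathcal Z$ be the complete dephasing in a common eigenbasis $\{|j\rangle\}$ of the outputs. Then $\mathcal E^\dagger=\mathcal E^\dagger\circ\mathcal Z$ and $\tau$ is diagonal, so $\mathcal P_\sigma=\mathcal P_\sigma\circ\mathcal Z$. The program consists of the two states $\mathcal P_\sigma(|j\rangle\langle j|)$. The processor measures $j$ and outputs the corresponding state.

In case (c), every output is positive definite. A rank-one matrix $|\chi\rangle\langle\psi|$ that is Hilbert–Schmidt orthogonal to all the $K_i$ would give $\langle\chi|\mathcal E(|\psi\rangle\langle\psi|)|\chi\rangle=0$, so there is none. Every two-dimensional space of complex $2\times2$ matrices contains a rank-one matrix. Hence the $K_i$ span a space of dimension 4 or 3.

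Dimension 4 is covered by Result 2. In the remaining case there is an invertible $M$ with $\mathrm{Tr}(MK_i^\dagger)=0$ for all $i$. We will write the Petz maps as mixtures of channels whose Stinespring operators are holomorphic polynomials, in the spirit of the Hermitian sums of squares of Ref. [20].

### 1. A normal form

Write $\mathbf X=(X_1,X_2,X_3)=(X,Y,Z)$. The Kraus operators of $\mathcal P_\sigma$ factor as

$$
\sqrt\sigma K_i^\dagger\tau^{-1/2}=\big(\sqrt\sigma M^{-1}\tau^{-1/2}\big)\big(\tau^{1/2}MK_i^\dagger\tau^{-1/2}\big).
$$

The first factor is nonzero, and the second factors span the traceless matrices. Let $B_\sigma$ be the first factor, rescaled so that $\mathrm{Tr}B_\sigma^\dagger B_\sigma=1$. Then $\mathcal P_\sigma=\Gamma[G_\sigma,B_\sigma]$, where

$$
\Gamma[G,B](\rho)=\sum_{k,l=1}^3G_{kl}\,BX_k\rho X_lB^\dagger
$$

and $G_\sigma$ is a positive definite $3\times3$ matrix. Since $\tau$ is always invertible, $B_\sigma$ and $G_\sigma>0$ are defined and continuous on the whole closed Bloch ball.

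### 2. The trace condition

Write $B^\dagger B=(I+\mathbf n\cdot\mathbf X)/2$. Write also $G=R+i[\mathbf h]$, with $R$ real symmetric and $[\mathbf h]_{kl}=\sum_m\varepsilon_{klm}h_m$. Using $X_lX_jX_k=\delta_{lj}X_k+\delta_{jk}X_l-\delta_{lk}X_j+i\varepsilon_{ljk}I$, we find

$$
2\,\Gamma[G,B]^\dagger(I)=(\mathrm{Tr}R-2\mathbf h\cdot\mathbf n)\,I+\big(2\mathbf h+2R\mathbf n-(\mathrm{Tr}R)\mathbf n\big)\cdot\mathbf X .
$$

This is proportional to $I$ if and only if $G$ equals

$$
G(R,\mathbf n):=R+i\big[\tfrac12(\mathrm{Tr}R)\mathbf n-R\mathbf n\big], \tag{D1}
$$

which is linear in $R$. In particular, $G_\sigma=G(\mathrm{Re}\,G_\sigma,\mathbf n_\sigma)$, where $\mathbf n_\sigma$ is the Bloch vector of $B_\sigma^\dagger B_\sigma$.

### 3. Reduction to finitely many polynomials

Let $\mathbf u_1,\dots,\mathbf u_4$ be unit vectors pointing to the vertices of a regular tetrahedron, and set $\pi_\alpha=(1+\mathbf n\cdot\mathbf u_\alpha)/4$. The $\pi_\alpha$ are barycentric coordinates on the tetrahedron $T=\{\mathbf n:\pi_\alpha\ge0\text{ for all }\alpha\}$, which contains the Bloch ball.

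Consider the real symmetric matrix polynomials $R(\mathbf n)$ of degree at most 4. Let $\mathcal V$ be the set of those for which $G(R(\mathbf n),\mathbf n)>0$ on $T$. It is an open convex subset of a finite-dimensional space. For $R\in\mathcal V$ and $\mathrm{Tr}B^\dagger B=1$, define

$$
\Gamma_{R,B}=\Gamma[G(R(\mathbf n),\mathbf n),B],
$$

where $\mathbf n$ is the Bloch vector of $B^\dagger B$. This map is completely positive and nonzero. By step 2, it is a positive multiple of a channel, which we call $\Phi_{R,B}$.

For $R_*(\mathbf n)=(1+|\mathbf n|^2)I+\mathbf n\mathbf n^T$, the vector in brackets in Eq. (D1) is $\mathbf n/2$. Since $\|[\mathbf h]\|=|\mathbf h|$,

$$
G(R_*(\mathbf n),\mathbf n)\ge\big(1+|\mathbf n|^2-|\mathbf n|/2\big)I\ge\tfrac{15}{16}I .
$$

By compactness of the Bloch ball, there are constants $c_1,c_2>0$ such that $G(\mathrm{Re}\,G_\sigma,\mathbf n)\ge(c_1-c_2|\mathbf n-\mathbf n_\sigma|)I$ for all $\sigma$ and $\mathbf n$. Set

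$$
R_\sigma(\mathbf n)=\mathrm{Re}\,G_\sigma+\frac{c_2^2}{c_1}|\mathbf n-\mathbf n_\sigma|^2R_*(\mathbf n).
$$

The quadratic $c_1-c_2u+\frac{15}{16}\frac{c_2^2}{c_1}u^2$ is always positive, so $R_\sigma\in\mathcal V$. The added term vanishes at $\mathbf n_\sigma$, so $\Gamma_{R_\sigma,B_\sigma}=\mathcal P_\sigma$.

The set $\{R_\sigma\}$ is compact, and each of its points is interior to a simplex contained in $\mathcal V$. It therefore lies in the convex hull of finitely many elements $R^{(1)},\dots,R^{(L)}$ of $\mathcal V$. By linearity in $R$, each $\mathcal P_\sigma$ is a nonnegative combination of the channels $\Phi_{R^{(j)},B_\sigma}$. Taking traces shows that this combination is convex. By (P1), it remains to program the set $\{\Phi_{R,B}\}_B$ for one fixed $R\in\mathcal V$.

### 4. A processor for each polynomial

Using $\sum_\alpha\pi_\alpha=1$, write $G(R(\mathbf n),\mathbf n)=H(\pi)$, with $H$ a homogeneous matrix polynomial of degree 5. It is positive definite on the simplex. Following Pólya's argument [19], expand

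$$
\Big(\sum_\alpha\pi_\alpha\Big)^{N-5}H(\pi)=\sum_{|\nu|=N}C_\nu\pi^\nu,\qquad C_\nu=\binom N\nu\big[H(\nu/N)+O(1/N)\big].
$$

The estimate is uniform in the multi-index $\nu$. It holds because a monomial $\pi^\beta$ of $H$ contributes $\binom N\nu\prod_\alpha(\nu_\alpha)_{\beta_\alpha}/(N)_5$, where $(\cdot)_k$ is the falling factorial. Fix $N$ so large that every $C_\nu$ is positive definite. Let $L_{\nu j}$ be Kraus operators of the map $\rho\mapsto\sum_{kl}(C_\nu)_{kl}X_k\rho X_l$.

Choose vectors $e_\alpha$ with $|e_\alpha\rangle\langle e_\alpha|=(I+\mathbf u_\alpha\cdot\mathbf X)/4$. For any $2\times2$ matrix $B$, define $V_B:S\to SF$ by

$$
V_B\psi=\bigoplus_{\nu,j}\;BL_{\nu j}\psi\otimes\bigotimes_{\alpha=1}^4(Be_\alpha)^{\otimes\nu_\alpha}.
$$

The finite-dimensional space $F$ holds the labels $\nu,j$ and the last $N$ qubits. If $\mathrm{Tr}B^\dagger B=1$, then $\|Be_\alpha\|^2=\pi_\alpha$, and hence

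$$
\mathrm{Tr}_F[V_B\rho V_B^\dagger]=\sum_\nu\pi^\nu\,\Gamma[C_\nu,B](\rho)=\Gamma_{R,B}(\rho).
$$

So $V_B^\dagger V_B\propto I$ for these $B$, and by homogeneity for all $B$.

Now $V_B$ is a polynomial in the entries of $B$ that does not involve their complex conjugates. The traceless part of $V_B^\dagger V_{B'}$ is therefore a polynomial in $(\bar B,B')$ that vanishes when $B'=B$. Such a polynomial vanishes identically.

Let $P$ be the linear span of all the $V_B$, with inner product $\langle V,V'\rangle=\frac12\mathrm{Tr}V^\dagger V'$. We have shown that $V^\dagger V'=\langle V,V'\rangle I$ for all $V,V'\in P$. Thus $W(\psi\otimes V)=V\psi$ defines an isometry from $SP$ to $SF$. With the normalized program $V_B$, it implements $\Phi_{R,B}$. ∎

## Appendix E: Proof of Result 3, necessity

We first extend the obstruction found for amplitude damping in Ref. [12].

**Lemma 2.** Consider a programmable set of qubit channels $\Phi_j$, each with two Kraus operators $\mathrm{diag}(1,c_j)$ and $|\phi_j\rangle\langle1|$, where $\langle0|\phi_j\rangle\ne0$. Then the $c_j$ take finitely many values.

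*Proof.* Use (P3), and restrict $P$ to the span of the pure programs $\xi_j$. The two Kraus operators are linearly independent. By uniqueness of the minimal Stinespring dilation, there are orthonormal vectors $e_j,f_j\in F$ with

$$
W(\psi\otimes\xi_j)=\mathrm{diag}(1,c_j)\psi\otimes e_j+\langle1|\psi\rangle\,\phi_j\otimes f_j .
$$

The blocks $W_{ik}=\langle i|W|k\rangle$, which map $P$ to $F$, satisfy $W_{10}=0$ and

$$
W_{00}\xi_j=e_j,\qquad W_{01}\xi_j=\langle0|\phi_j\rangle f_j,\qquad W_{11}\xi_j=c_je_j+\langle1|\phi_j\rangle f_j .
$$

Since $W$ is an isometry, $W_{00}^\dagger W_{00}=I$ and $W_{00}^\dagger W_{01}=0$. These identities give $W_{00}^\dagger e_j=\xi_j$ and $W_{00}^\dagger f_j=0$. Hence $W_{00}^\dagger W_{11}\xi_j=c_j\xi_j$, so every $c_j$ is an eigenvalue of one finite matrix. ∎

Now let $\mathcal E$ satisfy none of (a), (b), (c), and suppose that its Petz maps are programmable. Some pure input has a pure output. Fixed unitaries before and after $\mathcal E$ do not affect programmability, so we may assume $\mathcal E(|0\rangle\langle0|)=|0\rangle\langle0|$.

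After a unitary mixing of the Kraus operators, $K_0|0\rangle=|0\rangle$ and $K_i|0\rangle=0$ for $i\ge1$. Trace preservation and a choice of phase then give

$$
K_0=\mathrm{diag}(1,c),\qquad K_i=|\phi_i\rangle\langle1|\quad(i\ge1),
$$

with $0\le c<1$, because $\mathcal E$ is not unitary. Let $\omega=\mathcal E(|1\rangle\langle1|)$ and

$$
m=\omega_{11}=c^2+\sum_{i\ge1}|\langle1|\phi_i\rangle|^2 .
$$

Here $m>0$ because $\mathcal E(I)$ is invertible. We will use the formula

$$
\sqrt\rho=\frac{\rho+\sqrt{\det\rho}\,I}{\sqrt{1+2\sqrt{\det\rho}}}, \tag{E1}
$$

valid for every qubit state. There are three cases.

### Case 1: $c^2=m$

The channel is amplitude damping, with $0<c<1$. For diagonal $\sigma$, the Kraus operators of $\mathcal P_\sigma$ are $\mathrm{diag}(\sqrt{r/q_0},1)$ and a nonzero multiple of $|1\rangle\langle0|$, where $q_0=r+(1-c^2)(1-r)$. The ratio $r/q_0$ takes all values in $(0,1)$. After exchanging the labels 0 and 1, this contradicts Lemma 2.

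### Case 2: $0<c^2<m$

Fix $0<h<1$. For small $\delta>0$, take the full-rank reference state

$$
\sigma=\begin{pmatrix}1-\delta^2&\delta h\\ \delta h&\delta^2\end{pmatrix}.
$$

Then $\tau_{11}=m\delta^2$ and $\tau_{01}=ch\delta+O(\delta^2)$. Put $\Lambda=\mathrm{diag}(1,\delta)$, $u=\sqrt{1-h^2}$ and $v=\sqrt{m-c^2h^2}$. As $\delta\to0$, Eq. (E1) gives

$$
\sqrt\sigma\Lambda^{-1}\to\begin{pmatrix}1&h\\0&u\end{pmatrix},\qquad \sqrt\tau\Lambda^{-1}\to\begin{pmatrix}1&ch\\0&v\end{pmatrix}.
$$

Write the Kraus operators of $\mathcal P_\sigma$ as

$$
(\sqrt\sigma\Lambda^{-1})(\Lambda K_i^\dagger\Lambda^{-1})(\sqrt\tau\Lambda^{-1})^{-1}.
$$

Each $K_i^\dagger$ is lower triangular, so the middle factor tends to its diagonal part. The limits for $i\ge1$ are all proportional and can be merged. Thus $\mathcal P_\sigma$ converges to the channel with Kraus operators

$$
\mathrm{diag}\Big(1,\frac{cu}v\Big),\qquad \frac{\sqrt{m-c^2}}{v}\big(h|0\rangle+u|1\rangle\big)\langle1| .
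$$

By (P2), these limit channels, for all $h\in(0,1)$, form a programmable set. But $(cu/v)^2=1-(m-c^2)/(m-c^2h^2)$ is strictly decreasing in $h$. This contradicts Lemma 2.

### Case 3: $c=0$

The outputs are mixtures of $|0\rangle\langle0|$ and $\omega$. They do not all commute, so $\omega_{01}\neq0$. Take $\sigma=\mathrm{diag}(1-\delta,\delta)$, for which $\tau=(1-\delta)|0\rangle\langle0|+\delta\omega$. Consider

$$
A_\delta=\mathcal P_\sigma^\dagger(|0\rangle\langle0|)=(1-\delta)\,\tau^{-1/2}|0\rangle\langle0|\tau^{-1/2}.
$$

This operator annihilates $\chi_\delta=\sqrt\tau|1\rangle$, and Eq. (E1) gives $\langle0|\chi_\delta\rangle\ne0$. Since $\det\tau=m\delta+O(\delta^2)$, inverting Eq. (E1) gives $\tau^{-1/2}|0\rangle\to|0\rangle$. Hence $A_\delta\to|0\rangle\langle0|$ as $\delta\to0$.

Use (P3), and let $\Pi=W^\dagger(|0\rangle\langle0|\otimes I)W$. Then $0\le\Pi\le I$, and $A_\delta=\langle\xi_\delta|\Pi|\xi_\delta\rangle$ for pure programs $\xi_\delta$. Pass to a sequence $\delta\to0$ along which $\xi_\delta$ converges to a unit vector $\xi$.

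The expectation of $\Pi$ is 1 on $|0\rangle\otimes\xi$ and 0 on $\chi_\delta\otimes\xi_\delta$. Since $0\le\Pi\le I$, these vectors are eigenvectors of $\Pi$ with eigenvalues 1 and 0, so they are orthogonal:

$$
\langle0|\chi_\delta\rangle\langle\xi|\xi_\delta\rangle=0 .
$$

Thus $\langle\xi|\xi_\delta\rangle=0$ along the whole sequence, which contradicts $\xi_\delta\to\xi$. ∎

## Appendix F: Proof of Result 4

Condition (9) implies $\Delta>0$. For a $2\times2$ stochastic matrix, $\det t=1-t_{01}-t_{10}$. Equation (4) therefore gives $1-t'_{01}-t'_{10}=\det t'=\gamma^2\Delta$, so the vectors (8) are normalized. Also $\eta\le1$, because $t_{01},t_{10}\ge b$.

Next we check that $\varphi$ exists. Put $y=w_0w_2=\gamma\sqrt{t_{01}t_{10}}$ and $k=\Delta/(t_{01}t_{10})$. Then $w_1^2=ky^2$, and

$$
(w_0\pm w_2)^2=1\pm2y-ky^2 .
$$

The lower sign shows that $y\le1/(1+\sqrt{1+k})=y_*$. With the upper sign, the right-hand side is concave in $y$, and it equals 1 at $y=0$ and $4y_*$ at $y=y_*$. Hence $(w_0+w_2)^2\ge\min\{1,4y_*\}$. By Eq. (9), the value assigned to $\cos\varphi$ is at most 1.

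After the conditional shift, the Kraus operators for the output paths 0, 1 and 2 are

$$
\mathrm{diag}(w_0,w_2),\qquad \mathrm{diag}(e^{\pm i\varphi}w_1,w_0),\qquad \mathrm{diag}(w_2,e^{\pm i\varphi}w_1).
$$

Only the first is followed by a flip. Diagonal inputs therefore stay diagonal. The transition $0\to1$ has probability $w_0^2=t'_{10}$, and the transition $1\to0$ has probability $w_2^2=t'_{01}$. Averaging over the sign of $\varphi$ and over the two flips gives

$$
|0\rangle\langle1|\mapsto w_1(w_0+w_2)\cos\varphi\,|0\rangle\langle1|-\eta\,w_0w_2\,|1\rangle\langle0|=\gamma a|0\rangle\langle1|-\gamma b|1\rangle\langle0| .
$$

This is the map (B1) with data $(t',\gamma a,\gamma b)$, which is $\mathcal P_\sigma$.

Finally, at $r=t_{01}/(t_{01}+t_{10})$ we have $q_i=r_i$, $\gamma=1$ and $t'=t$, so the device implements $\mathcal E$. One fixed processor thus serves the forward channel and all of its Petz maps with diagonal reference states. The flag qubit of Appendix A puts it in the form (2). ∎
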